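\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ldens}{\underline{\delta}}
\newcommand{\udens}{\overline{\delta}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title[Refined strong multiplicity one over general coefficients]{Refined strong multiplicity one in positive characteristic and over coefficient rings}
\author{Claude}
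\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11F33, 20C20}
\keywords{Galois representation, strong multiplicity one, congruence, Hecke algebra}

\begin{document}

\begin{abstract}
We extend Rajan's refined strong multiplicity one theorems beyond characteristic zero. Two non-isomorphic semisimple Galois representations of dimension $n$, in any characteristic, have different Frobenius polynomials on a set of lower density at least $1/(2n^{2})$. In characteristic $2$ this improves to $2/(3n^{2})$, and both bounds are attained for infinitely many $n$. We also prove a version over profinite rings. It implies that, for odd $p$, the operators $T_{\ell}$ with $\ell$ in any set of density greater than $7/8$ generate the $p$-adic Hecke algebra of every level and weight. Finally, we determine the characteristics in which Rajan's theorem on sets of positive density remains true.
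\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a global field, and let $\Gamma$ be the Galois group of its maximal separable extension unramified outside a finite set $P$ of places, which contains the archimedean ones. Let $k$ be an algebraically closed field of characteristic $p\geq 0$, equipped with a possibly trivial absolute value. For continuous semisimple representations $\rho_{1},\rho_{2}\colon\Gamma\to\GL_{n}(k)$, put
\begin{align*}
 S=S(\rho_{1},\rho_{2})=\{v\notin P \mid \det(X-\rho_{1}(\Frob_{v}))\neq\det(X-\rho_{2}(\Frob_{v}))\}.
\end{align*}
How small can the lower Dirichlet density $\ldens(S)$ be if $\rho_{1}\not\simeq\rho_{2}$?

For cuspidal automorphic representations of $\GL(2)$, Ramakrishnan \cite{Ram1} proved that the analogous density is at least $\frac18$, a value attained by an example of Serre. He conjectured the bound $\frac{1}{2n^{2}}$ for $\GL(n)$ \cite{Ram2}. Rajan \cite[Theorem 1]{Raj} proved this bound for $\ell$-adic Galois representations. In characteristic zero it comes from comparing the mean square of a difference of two complex characters with its maximum.

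That comparison is not available when $p>0$. For representations modulo $p$, the Chebotarev density theorem by itself gives a bound that deteriorates as the image grows. The relevant densities have been computed for pairs of elliptic curves \cite{BHK}, and Bella\"iche \cite{Bel} studied related densities for modular forms modulo $p$ of a fixed level. Over local fields of characteristic $p$, Chen \cite{Chen} recently treated Drinfeld modules without complex multiplication. He also obtained a result for general representations, under a thinness hypothesis and with a threshold depending on the image. We show that no hypothesis is needed.

\begin{thm}\label{thm:field}
Let $\rho_{1},\rho_{2}\colon\Gamma\to\GL_{n}(k)$ be continuous, semisimple and not isomorphic. Then
\begin{align*}
 \ldens(S(\rho_{1},\rho_{2}))\geq\frac{1}{2n^{2}}.
\end{align*}
If $p=2$, or if $\rho_{1}$ is irreducible and $n$ is not a power of $2$, then
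\begin{align*}
 \ldens(S(\rho_{1},\rho_{2}))\geq\frac{2}{3n^{2}}.
\end{align*}
\end{thm}
\begin{remark}
The first bound is attained for $n=2^{r}$ in every characteristic other than $2$, and the second for $n=3^{r}$ in every characteristic other than $3$ (see Section \ref{subsec:extraspecial}).
\end{remark}

The same threshold works over rings. We use Chenevier's determinants, which generalize the characteristic polynomials of a representation and are recalled in Section \ref{subsec:determinants}.

\begin{definition}
A semisimple representation $\bar\rho$ of dimension $n$ over $\overline{\FF}_{p}$ is \textbf{good} if one of the following holds:
\begin{enumerate}[(a)]
 \item $\bar\rho$ is irreducible;
 \item $p>2n$;
 \item $n=2$, and either $p$ is odd or $\bar\rho$ is a sum of two distinct characters.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:ring}
Let $\Sigma$ be a set of places outside $P$ with upper density $\udens(\Sigma)>1-\frac{1}{2n^{2}}$.
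\begin{enumerate}[(i)]
 \item Let $A$ be a quotient of the ring of integers of a non-archimedean local field. If two continuous representations $\Gamma\to\GL_{n}(A)$ have the same trace at $\Frob_{v}$ for all $v\in\Sigma$, then they have the same trace on $\Gamma$.
 \item Let $A$ be any commutative profinite ring. Let $D$ be a continuous $A$-valued determinant of $\Gamma$ of dimension $n$, with trace $T$, whose residual representations are good. Then the closed subring generated by the elements $T(\Frob_{v})$, $v\in\Sigma$, contains the coefficients of the characteristic polynomial of every element of $\Gamma$.
\end{enumerate}
\end{thm}

Part (ii) applies to universal pseudodeformation rings. Applied to $A\times A$, it shows that two such determinants whose traces agree on $\Sigma$ have the same characteristic polynomials. For modular forms we obtain integral forms of Ramakrishnan's theorem. Let $\TT(N,\kappa,p)$ be the tensor product with $\ZZ_{p}$ of the ring generated by the operators $T_{\ell}$ and $\langle\ell\rangle$, for primes $\ell\nmid Np$, on $M_{\kappa}(\Gamma_{1}(N))$.

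\begin{cor}\label{cor:modular}
Let $\Sigma$ be a set of rational primes with $\udens(\Sigma)>\frac78$.
\begin{enumerate}[(i)]
 \item Let $f_{1},f_{2}$ be newforms of arbitrary weights and of levels $N_{1},N_{2}$. Let $\mathfrak{a}$ be a non-zero ideal in the ring of integers of a number field containing their coefficients. If $a_{\ell}(f_{1})\equiv a_{\ell}(f_{2})\pmod{\mathfrak a}$ for all $\ell\in\Sigma$, then the congruence holds for every $\ell$ prime to $N_{1}N_{2}$ and to the norm of $\mathfrak{a}$.
 \item For all $N,\kappa\geq1$ and every odd prime $p$, the operators $T_{\ell}$ with $\ell\in\Sigma$ and $\ell\nmid Np$ generate $\TT(N,\kappa,p)$ as a $\ZZ_{p}$-algebra.
\end{enumerate}
\end{cor}
\begin{remark}
\begin{enumerate}[(a)]
 \item The constant $\frac78$ cannot be lowered in either part (see Section \ref{subsec:extraspecial}).
 \item For $p=2$, part (ii) is false even if $\frac78$ is replaced by any other constant less than $1$ (see Section \ref{subsec:two}). Thus Theorem \ref{thm:ring}(ii) needs some residual hypothesis. We do not claim that the condition $p>2n$ is optimal.
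\end{enumerate}
\end{remark}

Rajan's second theorem \cite[Theorem 2]{Raj} assumes agreement only on a set of positive density, but asks that one monodromy group be connected. Chen \cite{Chen} points out that its proof does not carry over to characteristic $p$. The next result determines what remains true.

\begin{thm}\label{thm:connected}
Let $\rho_{1},\rho_{2}\colon\Gamma\to\GL_{n}(k)$ be continuous and semisimple, and assume that the Zariski closure of $\rho_{1}(\Gamma)$ is connected. Let $\Sigma$ be a set of places outside $P$ with $\udens(\Sigma)>0$.
\begin{enumerate}[(i)]
 \item If $\rho_{1}$ is irreducible and the Frobenius traces agree on $\Sigma$, then $\rho_{2}\simeq\rho_{1}\otimes\chi$ for a character $\chi$ of finite order.
 \item If $p=0$ or $p>n$, and the Frobenius characteristic polynomials agree on $\Sigma$, then $\rho_{1}$ and $\rho_{2}$ are isomorphic on an open subgroup of $\Gamma$.
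\end{enumerate}
For every pair $(p,n)$ with $0<p\leq n$, there is a counterexample to the conclusion of (ii).
\end{thm}

Our starting point is to replace orthogonality of characters by the uncertainty principle: a non-zero function on a compact group, whose translates span a space of dimension $d$, is non-zero on a set of measure at least $1/d$. For finite groups this is due to Donoho and Stark \cite{DS} and Meshulam \cite{Mes} over $\mathbb{C}$, and to Goldstein, Guralnick and Isaacs \cite{GGI} over any field, together with the case of equality. By considering pairs of points, we show that the measure is either $1/d$ or at least $4/(3d)$. This gives Theorem \ref{thm:field}. Over a general ring the dimension $d$ need not be bounded in terms of $n$. There we reduce to tangent vectors, and use the Cayley--Hamilton identity to show that they are polynomials of small degree along the kernel of the residual representation. The case $p>2n$ of Theorem \ref{thm:ring}(ii) also uses a theorem of Guralnick, which depends on the classification of finite simple groups. Our arguments require Galois representations, so they do not settle Ramakrishnan's conjecture for general automorphic representations.

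Section \ref{sec:background} collects the results that we quote. Section \ref{sec:field} contains the proofs of Theorem \ref{thm:field} and Theorem \ref{thm:ring}(i), and Section \ref{sec:ring} those of Theorem \ref{thm:ring}(ii) and Corollary \ref{cor:modular}. Parts (i) and (ii) of Theorem \ref{thm:connected} are proved in Section \ref{sec:connected}. The examples and counterexamples are in Section \ref{sec:examples}.

\section{Notation and background}\label{sec:background}
All representations of $\Gamma$ are continuous. We write $\mu$ for the Haar probability measure on $\Gamma$ or on a finite group. For a function $f$ on such a group, put
\begin{align*}
 U(f)=\{g\mid f(g)\neq0\}.
\end{align*}
A \emph{translate} of $f$ is a function $g\mapsto f(g\gamma)$. The group acts on the left on the span of the translates.

\subsection{Densities}
For a set $\Sigma$ of places outside $P$, the densities $\ldens(\Sigma)$ and $\udens(\Sigma)$ are the lower and upper limits, as $s\to1^{+}$, of
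\begin{align*}
 \sum_{v\in\Sigma}Nv^{-s}\Big/\sum_{v\notin P}Nv^{-s}.
\end{align*}
Let $U\subset\Gamma$ be open and stable under conjugation. It is the directed union of the sets $\{g\mid gN\subset U\}$, where $N$ runs over the open normal subgroups. The Chebotarev density theorem for the groups $\Gamma/N$ therefore gives
\begin{align}\label{eqn:chebotarev}
 \ldens(\{v\notin P\mid\Frob_{v}\in U\})\geq\mu(U).
\end{align}
In particular, if a continuous class function $f$ vanishes at $\Frob_{v}$ for all $v\in\Sigma$, then
\begin{align}\label{eqn:vanishing}
 \mu(U(f))\leq1-\udens(\Sigma).
\end{align}

\subsection{Matrix coefficients}\label{subsec:coefficients}
Let $\sigma_{1},\dots,\sigma_{r}$ be pairwise non-isomorphic irreducible representations of a group $G$ over $k$, of dimensions $n_{i}$. By the density theorem, the map $k[G]\to\prod_{i}M_{n_{i}}(k)$ is surjective. Hence their spaces $V_{i}$ of matrix coefficients are linearly independent and have dimensions $n_{i}^{2}$. Moreover, for $c_{i}\in k^{\times}$, the translates of $\sum_{i}c_{i}\tr\sigma_{i}$ span $\bigoplus_{i}V_{i}$.

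\subsection{Determinants}\label{subsec:determinants}
Let $A$ be a commutative ring. Following \cite{Che}, an $A$-valued determinant of $G$ of dimension $n$ is a multiplicative polynomial law $D\colon A[G]\to A$ that is homogeneous of degree $n$. For $x\in A[G]$, write
\begin{align*}
 D(X-x)=\sum_{i=0}^{n}(-1)^{i}\Lambda_{i}(x)X^{n-i},\qquad
 Q(x)=\sum_{i=0}^{n}(-1)^{i}\Lambda_{i}(x)x^{n-i}.
\end{align*}
The trace $T=\Lambda_{1}$ is $A$-linear. We use the following facts from \cite{Che}.
\begin{enumerate}
 \item[(D1)] Newton's identities hold, and $T(xy)=T(yx)$ and $T(Q(x)y)=0$ for all $x,y\in A[G]$ (Section 1.10 and Lemma 1.12).
 \item[(D2)] If $n=2$, then $D(g)T(g^{-1}h)=T(g)T(h)-T(gh)$ for $g,h\in G$ (Lemma 1.9).
 \item[(D3)] $D$ is defined over the subring generated by the $\Lambda_{i}(g)$, $g\in G$ (Corollary 1.14).
 \item[(D4)] Over an algebraically closed field, $D$ is the determinant of a unique semisimple representation (Theorem A).
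 \item[(D5)] Suppose that $A$ is a henselian local ring with algebraically closed residue field, and that the representation attached to the reduction of $D$ is irreducible. Then $D$ is the determinant of a representation $G\to\GL_{n}(A)$ (Theorem B).
\end{enumerate}
A determinant of $\Gamma$ is continuous if the functions $\Lambda_{i}$ on $\Gamma$ are continuous. If $A$ is finite, it then factors through a finite quotient of $\Gamma$ \cite[Section 2.30]{Che}. For profinite $A$, the \emph{residual representations} of $D$ are those attached by (D4) to the continuous homomorphisms $A\to\overline{\FF}_{p}$, for all primes $p$.

\subsection{Complete reducibility}
The following result is due to Guralnick \cite[Theorem A]{Gur}.
\begin{thm}\label{thm:guralnick}
Let $p>0$, and let $G$ be a finite subgroup of $\GL_{m}(k)$ with no non-trivial normal $p$-subgroup. If $m\leq p-2$, then $k^{m}$ is a semisimple $G$-module.
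\end{thm}

\section{The coefficient ring is a field or a principal local ring}\label{sec:field}
We begin with two lower bounds for $\mu(U(f))$. In both, $G$ is $\Gamma$ or a finite group. The first is the uncertainty principle, in the generality that we need.

\begin{lem}\label{lem:uncertainty}
Let $A$ be $k$ or a ring as in Theorem \ref{thm:ring}(i), and let $f\colon G\to A$ be continuous and non-zero. If the translates of $f$ lie in an $A$-module generated by $d$ functions, then $\mu(U(f))\geq1/d$.
\end{lem}
\begin{proof}
Let $M$ be the module spanned by the translates. Since $A$ is a quotient of a principal ideal domain, $M$ is generated by at most $d$ elements. Since $A$ is local, Nakayama's lemma allows us to choose these among the translates. At each point of $G$ some translate of $f$ is non-zero, and hence so is one of the chosen generators. Thus $G$ is covered by at most $d$ sets of measure $\mu(U(f))$.
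\end{proof}

\begin{lem}\label{lem:gap}
Let $f\colon G\to k$ be continuous and non-zero, and suppose that its translates span a space $V$ of finite dimension $d$. Assume that $\mu(U(f))<\frac{4}{3d}$. Then there are an open subgroup $N$ of index $d$, a character $\psi$ of $N$ and an element $z\in G$ such that
\begin{align*}
 U(f)=Nz,\qquad V=\{\phi\colon G\to k\mid\phi(hg)=\psi(h)\phi(g)\text{ for }h\in N,\ g\in G\}.
\end{align*}
\end{lem}
\begin{proof}
Put $U=U(f)$, $u=\mu(U)$ and $W=U^{-1}$. Fix $x,y\in U$ and put $w=\mu(Wx\cup Wy)$. Let $\gamma_{1},\gamma_{2},\dots$ be independent Haar-random elements of $G$. Call an index $i$ \emph{new} if at least one of $x\gamma_{i}$ and $y\gamma_{i}$ lies outside $\bigcup_{j<i}U\gamma_{j}$. In that case the translate $g\mapsto f(g\gamma_{i}^{-1})$ is non-zero at a point where all the earlier ones vanish. So there are at most $d$ new indices.

The condition $x\gamma_{i}\in U\gamma_{j}$ means that $\gamma_{j}\in Wx\gamma_{i}$, and similarly for $y$. By inclusion and exclusion, $i$ is new with probability $2(1-u)^{i-1}-(1-w)^{i-1}$. Summing over $i$ gives
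\begin{align*}
 d\geq\frac{2}{u}-\frac{1}{w}.
\end{align*}
As $du<\frac43$, we get $w<\frac32u$, that is, $\mu(Wx\cap Wy)>\frac{u}{2}$.

Put $N=UU^{-1}$. This is the set of $g$ for which $W\cap Wg$ is non-empty, and we have shown that
\begin{align}\label{eqn:half}
 \mu(W\cap Wg)>\frac{u}{2}\qquad(g\in N).
\end{align}
We now argue as in Freiman's theorem on sets of small doubling \cite{Fre}. If $g,h\in N$, then $Wg$ and $Wh$ each cover more than half of $W$. They therefore meet, and $gh^{-1}\in N$. Hence $N$ is an open subgroup. Integrating \eqref{eqn:half} over $N$ gives $u^{2}>\mu(N)u/2$, so that $\theta:=u/\mu(N)>\frac12$.

Choose $z\in U$ and put $f_{0}(g)=f(gz)$. Then $1\in U(f_{0})\subset N$. Let $V_{0}$ be the span of the translates of $f_{0}$ by $N$, and let $d_{0}$ be its dimension. The space $V$ is the direct sum of $[G:N]$ translates of $V_{0}$, supported on different cosets. Hence $d_{0}\theta=du<\frac43$, which forces $d_{0}\leq2$.

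Suppose that $d_{0}=2$. For $g\in N$, we have $f_{0}(g)=0$ exactly when $g$ carries the line $kf_{0}$ to the line $\{\phi\in V_{0}\mid\phi(1)=0\}$. So the zero set of $f_{0}$ in $N$ is empty or a coset of a closed subgroup. Its relative measure $1-\theta$ is thus zero or the reciprocal of an integer. Being less than $\frac12$, it is at most $\frac13$. This gives $d_{0}\theta\geq\frac43$, a contradiction.

Therefore $d_{0}=1$, and the restriction of $f_{0}$ to $N$ is a non-zero multiple of a character $\psi$. The description of $V$ follows, because both sides have dimension $[G:N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}(i)]
The translates of the difference of the two traces are $A$-linear combinations of the $2n^{2}$ matrix entries. By \eqref{eqn:vanishing} and Lemma \ref{lem:uncertainty}, the difference is zero.
\end{proof}

By \eqref{eqn:chebotarev}, Theorem \ref{thm:field} follows from the next statement, which also describes the extremal irreducible pairs.

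\begin{thm}\label{thm:field_detailed}
Let $\rho_{1},\rho_{2}\colon\Gamma\to\GL_{n}(k)$ be semisimple and not isomorphic, and let $\Omega\subset\Gamma$ be the open set on which their characteristic polynomials differ.
\begin{enumerate}[(i)]
 \item We have $\mu(\Omega)\geq\frac{1}{2n^{2}}$.
 \item If $\mu(\Omega)<\frac{2}{3n^{2}}$, then $p\neq2$.
 \item If $\mu(\Omega)<\frac{2}{3n^{2}}$ and $\rho_{1}$ is irreducible, then $\rho_{2}$ is irreducible, $n$ is a power of $2$, and $\Omega$ is a coset of a normal subgroup of index $2n^{2}$. On this coset $\rho_{1}$ is scalar and $\rho_{2}=-\rho_{1}$.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{Part (i):} In the Grothendieck group, write
\begin{align*}
 [\rho_{1}]-[\rho_{2}]=m\sum_{i}c_{i}[\sigma_{i}],
\end{align*}
where the $\sigma_{i}$ are distinct irreducible representations of dimensions $n_{i}$, $m\geq1$, and the $c_{i}$ are non-zero integers with greatest common divisor $1$. Put $t=\sum_{i}c_{i}\tr\sigma_{i}$.

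If $g\notin\Omega$, then the $m$-th power of $\prod_{i}\det(X-\sigma_{i}(g))^{c_{i}}$ is $1$. This product is then a constant and a quotient of monic polynomials, so it equals $1$. The second highest coefficients give $t(g)=0$. Thus $U(t)\subset\Omega$.

Let $I$ be the set of $i$ such that $c_{i}\neq0$ in $k$. It is non-empty. By Section \ref{subsec:coefficients}, $t$ is non-zero and its translates span $V=\bigoplus_{i\in I}V_{i}$. Put $a=\max_{i\in I}n_{i}$. Since $\sum_{i}n_{i}\leq2n$, we have
\begin{align}\label{eqn:dimension}
 d:=\dim V=\sum_{i\in I}n_{i}^{2}\leq2an\leq2n^{2}.
\end{align}
Lemma \ref{lem:uncertainty} now gives (i).

\textbf{Part (ii):} By \eqref{eqn:dimension}, Lemma \ref{lem:gap} applies to $t$. Let $N$, $\psi$ and $z$ be as there. From $1/d=\mu(U(t))<\frac{2}{3n^{2}}$ and \eqref{eqn:dimension} we get $a>\frac34n$. Since $t$ is a class function, $N=U(t)U(t)^{-1}$ is normal. The description of $V$ shows that $N$ acts in $\sigma_{i}$ by the scalar character $\psi$, for each $i\in I$.

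For $g\in\Gamma$ we have $t(gzg^{-1})=t(z)\neq0$, so $gzg^{-1}=hz$ with $h\in N$ and $\psi(h)=1$. By Schur's lemma, $\sigma_{i}(z)$ is a scalar $\lambda_{i}$ for each $i\in I$. Let $e$ be the order of $z$ in $\Gamma/N$. Since $t(1)=\sum_{i}c_{i}n_{i}=0$, we have $z\notin N$ and $e\geq2$.

Translation by $z$ acts on $V_{i}$ by $\lambda_{i}$, so it is diagonalizable on $V$. On the other hand, $V$ is a sum of $d$ lines, one for each coset of $N$. Translation by $z$ permutes these lines in cycles of length $e$, and its $e$-th power is the scalar $\psi(z^{e})$. Hence $V$ is a sum of $d/e$ copies of $k[X]/(X^{e}-\psi(z^{e}))$. It follows that $e\neq0$ in $k$, and that every eigenspace has dimension $d/e$. Therefore
\begin{align}\label{eqn:order}
 ea^{2}\leq d\leq2an.
\end{align}
So $e\leq2n/a<\frac83$. Thus $e=2$, and $p\neq2$.

\textbf{Part (iii):} Now $\rho_{1}$ is one of the $\sigma_{i}$, with $c_{i}=1$, so $a=n$. By \eqref{eqn:order}, $d=2n^{2}$, and hence $\rho_{2}$ is irreducible. Translation by $z$ has two opposite eigenvalues, so $\rho_{2}(z)=-\rho_{1}(z)$. Since $N$ acts in both representations by the same scalars, $\Omega$ is a union of cosets of $N$. Two cosets would have measure $1/n^{2}$, so $\Omega=Nz$.

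Let $Z=N\cup Nz$, a normal subgroup of index $n^{2}$ acting by scalars. If $g\notin Z$, then neither $g$ nor $gz$ lies in $\Omega$. So $\rho_{1}(g)$ has the same eigenvalues as $\rho_{2}(g)$, and also the same eigenvalues as $-\rho_{2}(g)$. It therefore has a pair of eigenvalues $\pm\alpha$, and no odd power of it is scalar. Thus $\Gamma/Z$ has no non-trivial element of odd order, and $n^{2}$ is a power of $2$.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
 \item Scholze \cite{Sch} attached semisimple Galois representations to the systems of Hecke eigenvalues in the mod $p$ cohomology of the locally symmetric spaces for $\GL_{n}$ over a totally real or CM field. By Theorem \ref{thm:field}, two such systems that agree on a set of places of upper density greater than $1-\frac{1}{2n^{2}}$ agree at all but finitely many places.
 \item Suppose that two Drinfeld modules of rank $n$ and generic characteristic over a global function field have the same Frobenius polynomials on such a set. Then they are isogenous, whatever their endomorphism rings. Indeed, Theorem \ref{thm:field} shows that their rational Tate modules have the same characteristic polynomials. These modules are semisimple \cite{Tag1}, hence isomorphic by the Brauer--Nesbitt theorem, and the Tate conjecture \cite{Tag2} applies.
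\end{enumerate}
\end{remark}

\section{The coefficient ring is arbitrary}\label{sec:ring}
The main step towards Theorem \ref{thm:ring}(ii) concerns the dual numbers. Let $k=\overline{\FF}_{p}$, let $G$ be a finite group, and let $D$ be a determinant of $G$ of dimension $n$ with values in $k[\epsilon]$, where $\epsilon^{2}=0$. Let $\bar\rho$ be the semisimple representation attached to $D$ modulo $\epsilon$. On $k[G]$ we can write
\begin{align*}
 T=\tr\bar\rho+\epsilon t,
\end{align*}
where $t\colon k[G]\to k$ is linear. We also regard $t$ as a function on $G$. Let $J$ be the kernel of $\bar\rho\colon k[G]\to M_{n}(k)$.

\begin{lem}\label{lem:tangent}
If $\bar\rho$ is good and $t\neq0$, then $\mu(U(t))\geq\frac{1}{2n^{2}}$.
\end{lem}

The proof relies on the following consequences of the Cayley--Hamilton identity.

\begin{lem}\label{lem:nilpotent}
With the notation above, the following hold.
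\begin{enumerate}[(i)]
 \item We have $t(yx^{n+1})=0$ for all $x\in J$ and $y\in k[G]$.
 \item We have $t(J^{m})=0$ for some $m\geq1$.
 \item Let $n=2$ and $\bar\rho=\chi_{1}\oplus\chi_{2}$. In (ii) one can take $m=3$ if $\chi_{1}\neq\chi_{2}$, and $m=4$ if $p$ is odd.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Part (i):} For $1\leq i\leq n$, both $\Lambda_{i}(x)$ and $T(x^{n+1-i}y)$ lie in $\epsilon k$, so their product is zero. The identity $T(Q(x)xy)=0$ of (D1) therefore reads $T(x^{n+1}y)=0$.

\textbf{Part (ii):} Since $t(xy)=t(yx)$, the set $\mathfrak{b}=\{x\in k[G]\mid t(xy)=0\text{ for all }y\}$ is a two-sided ideal. By (i), the image of $J$ in the finite-dimensional algebra $k[G]/\mathfrak{b}$ is a nil ideal. Hence it is nilpotent.

\textbf{Part (iii):} Let $R$ be the quotient of $k[\epsilon][G]$ by the ideal of those $x$ with $T(xy)=0$ for all $y$. By (D1), $Q(x)=0$ in $R$ for every $x$. So in $\bar R=R/\epsilon R$ we have
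\begin{align}\label{eqn:CH}
 y^{2}-\tr\bar\rho(y)\,y+\det\bar\rho(y)=0\qquad(y\in k[G]).
\end{align}
Put $y^{*}=\tr\bar\rho(y)-y$, so that $y^{**}=y$. For $x\in J$, we apply \eqref{eqn:CH} to $x$, $y$ and $x+y$ to get $xy=y^{*}x$ in $\bar R$. Let $x,x'\in J$. Using this rule once for $xx'$, and once each for $x$ and $x'$, we find $y^{*}xx'=xx'y=yxx'$. Thus
\begin{align*}
 (y-y^{*})xx'=0\quad\text{in }\bar R.
\end{align*}
If $\chi_{1}(g)\neq\chi_{2}(g)$, then $(g-g^{*})^{2}=(\chi_{1}(g)-\chi_{2}(g))^{2}$ by \eqref{eqn:CH}, and this is a non-zero scalar. Hence $J^{2}$ vanishes in $\bar R$. If $p$ is odd, take $y\in J$. Then $y-y^{*}=2y$, so $J^{3}$ vanishes in $\bar R$. Finally, if $J^{j}$ maps into $\epsilon R$, then $T(J^{j+1})\subset\epsilon T(RJ)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
If $\bar\rho$ is irreducible, then by (D5) $T$ is the trace of a representation $\rho\colon G\to\GL_{n}(k[\epsilon])$. Each translate of $t$ is a $k$-linear function of $\rho(g)\in M_{n}(k[\epsilon])$. This space has dimension $2n^{2}$ over $k$, so Lemma \ref{lem:uncertainty} applies. From now on, let $\bar\rho$ be reducible.

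Let $m$ be as in Lemma \ref{lem:nilpotent}(ii). Both $t$ and $\bar\rho$ factor through $k[G]/J^{m}$, and we replace $G$ by its image in this algebra. This preserves $\mu(U(t))$ and the conclusions of Lemma \ref{lem:nilpotent}, which are all that we shall use about $D$. The group $H=\ker\bar\rho$ is now contained in $1+J/J^{m}$, so it is a $p$-group.

Let $I\subset J$ be the ideal generated by the elements $h-1$, $h\in H$, and let $r\geq0$ be the largest integer with $t(I^{r})\neq0$. Since $H$ is normal, $I^{r}$ is spanned by the products $g(h_{1}-1)\cdots(h_{r}-1)$ with $g\in G$ and $h_{i}\in H$. Choose $w=(h_{1}-1)\cdots(h_{r}-1)$ such that
\begin{align*}
 f(g):=t(gw)
\end{align*}
is not identically zero. Let $M$ be the span of the translates of $f$. An element $x\in k[G]$ sends $f$ to the function $g\mapsto t(gxw)$. So $M$ is killed by $I$ and by $J^{m}$. It is thus a cyclic $G/H$-module whose composition factors are constituents of $\bar\rho$.

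We claim that $M$ is semisimple. If $n=2$, this holds because $G/H$ embeds in $k^{\times}\times k^{\times}$ and so has order prime to $p$. Otherwise $p>2n$. The group $G/H$ has a faithful semisimple representation, so it has no non-trivial normal $p$-subgroup. Let $E$ be a $G/H$-module that is an extension of a constituent $\sigma$ of $\bar\rho$ by a constituent $\sigma'$, possibly equal to $\sigma$. Add to $E$ one copy of each constituent other than $\sigma$ and $\sigma'$. The resulting module is faithful. As $\bar\rho$ is reducible, its dimension is at most $n+\dim\sigma\leq2n-1\leq p-2$. By Theorem \ref{thm:guralnick}, $E$ splits. All such extensions being split, the claim follows.

Consequently $J$ kills $M$, and $\dim M\leq s:=\dim k[G]/J$. By Lemma \ref{lem:uncertainty},
\begin{align}\label{eqn:cosets}
 \mu(U(f))\geq\frac1s\geq\frac{1}{n^{2}}.
\end{align}

\textbf{Case $n=2$:} The function $f$ is a signed sum of $2^{r}$ translates of $t$. Hence $\mu(U(t))\geq2^{-r}/s$. If $\chi_{1}\neq\chi_{2}$, then $s=2$, and $r\leq2$ by Lemma \ref{lem:nilpotent}(iii). If $\chi_{1}=\chi_{2}$, then $p$ is odd, $s=1$ and $r\leq3$. In both cases $\mu(U(t))\geq\frac18$.

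\textbf{Case $p>2n$:} The function $f$ is constant on cosets of $H$, and $f(g)$ is a signed sum of values of $t$ on $gH$. By \eqref{eqn:cosets}, at least a proportion $1/n^{2}$ of the cosets of $H$ meet $U(t)$. Take such a coset $gH$, with $t(g)\neq0$. For $h\in H$ and $j\geq0$, Lemma \ref{lem:nilpotent}(i) gives
\begin{align*}
 t(gh^{j})=\sum_{i=0}^{n}\binom{j}{i}\,t\bigl(g(h-1)^{i}\bigr).
\end{align*}
This is a polynomial in $j$ over $k$, of degree at most $n$, and it is non-zero at $j=0$. It therefore vanishes for at most $n$ of the values $j=1,\dots,p-1$. For each of these values, the map $h\mapsto h^{j}$ permutes the $p$-group $H$. Counting pairs $(h,j)$, we see that $t$ vanishes on at most a proportion $n/(p-1)\leq\frac12$ of $gH$. Hence $\mu(U(t))\geq\frac{1}{2n^{2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}(ii)]
A closed subring of $A$ is the inverse limit of its images in the finite discrete quotients of $A$, so we may assume that $A$ is finite. By (D3), we may replace $A$ by the subring generated by the $\Lambda_{i}(g)$, $g\in\Gamma$. The residual representations remain good, because a homomorphism to $\overline{\FF}_{p}$ from a subring of a finite ring extends to the whole ring. Let $B$ be the subring generated by the $T(\Frob_{v})$, $v\in\Sigma$. We must show that $B=A$.

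Take a prime $p$ and a homomorphism $B\to k=\overline{\FF}_{p}$, and put $C=A\otimes_{B}k$. This is a finite-dimensional $k$-algebra generated by the $\Lambda_{i}(g)$.

We first show that there is at most one $k$-algebra homomorphism $C\to k$. Two of them give two good representations whose traces agree on $\Sigma$. By \eqref{eqn:vanishing} and Lemma \ref{lem:uncertainty}, the traces agree on $\Gamma$. By Section \ref{subsec:coefficients}, each irreducible representation occurs in the two with multiplicities that are congruent modulo $p$. In a good representation all multiplicities are less than $p$. So the representations are isomorphic, and the two homomorphisms agree on all the $\Lambda_{i}(g)$.

Next we show that every $k$-algebra homomorphism $C\to k[\epsilon]$ has image $k$. It gives a determinant over $k[\epsilon]$, with trace $\tr\bar\rho+\epsilon t$, such that $t(\Frob_{v})=0$ for $v\in\Sigma$. By \eqref{eqn:vanishing} and Lemma \ref{lem:tangent}, $t=0$. We check that all the $\Lambda_{i}(g)$ then lie in $k$. If $p>n$, this follows from Newton's identities. If $\bar\rho$ is irreducible, the representation given by (D5) has the same trace as $\bar\rho\otimes k[\epsilon]$. The two are isomorphic, since a lift of an absolutely irreducible representation is determined by its trace \cite[Th\'eor\`eme 1]{Car}. In the remaining case, $n=p=2$ and $\bar\rho$ is a sum of distinct characters. Then $\tr\bar\rho$ is non-zero, and we apply (D2) with $h$ chosen so that $\tr\bar\rho(g^{-1}h)\neq0$.

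Thus $C$ has at most one maximal ideal, and this ideal equals its square. Hence $k\to C$ is surjective, that is, $(A/B)\otimes_{B}k=0$. This holds at every maximal ideal of $B$, so $A=B$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modular}]
For (i), let $\mathfrak{p}^{m}$ be a prime power dividing $\mathfrak{a}$. Choose stable lattices in the $\mathfrak{p}$-adic Galois representations attached to $f_{1}$ and $f_{2}$, and apply Theorem \ref{thm:ring}(i) to their reductions modulo $\mathfrak{p}^{m}$.

For (ii), the ring $\TT=\TT(N,\kappa,p)$ is reduced, and finite and flat over $\ZZ_{p}$. It embeds in a finite product of $p$-adic fields indexed by systems of eigenvalues. The Galois representations of these systems give a continuous determinant of dimension $2$ over this product, with
\begin{align*}
 T(\Frob_{\ell})=T_{\ell},\qquad D(\Frob_{\ell})=\ell^{\kappa-1}\langle\ell\rangle\qquad(\ell\nmid Np).
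\end{align*}
By the Chebotarev density theorem and (D3), it is defined over $\TT$. Its residual representations are good because $p$ is odd. The $\ZZ_{p}$-subalgebra generated by the given operators is closed. By Theorem \ref{thm:ring}(ii), it contains $T_{\ell}$ and $\langle\ell\rangle$ for every $\ell\nmid Np$.
\end{proof}

\section{One monodromy group is connected}\label{sec:connected}
We now turn to Theorem \ref{thm:connected}. As in \cite{Raj}, we look for a connected component on which the two representations agree. Put $\rho=(\rho_{1},\rho_{2})$, and let $\bG\subset\GL_{n}(k)\times\GL_{n}(k)$ be the Zariski closure of $\rho(\Gamma)$. Write $\bG^{0}$ for its identity component and $r_{1},r_{2}$ for the projections. These are semisimple representations of $\bG$, and hence of $\bG^{0}$ by Clifford's theorem. The following lemma is of a known type; compare Larsen and Shalev \cite{LS}.

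\begin{lem}\label{lem:component}
A Zariski closed set $Y\subset\bG$ with $\mu(\rho^{-1}(Y))>0$ contains a connected component of $\bG$.
\end{lem}
\begin{proof}
Since $\bG$ is noetherian, we may assume that $Y$ is minimal among the closed sets whose preimage has positive measure. The sets $\rho(g)Y$, $g\in\Gamma$, are then also minimal. Two distinct ones therefore have preimages meeting in measure zero, so there are only finitely many of them. Their union is closed and contains $\rho(\Gamma)$, so it is $\bG$. Hence $\dim Y=\dim\bG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}(i) and (ii)]
Let $Y$ be the set on which $r_{1}$ and $r_{2}$ have the same trace in case (i), and the same characteristic polynomial in case (ii). Applying \eqref{eqn:chebotarev} to the complement of $\rho^{-1}(Y)$ gives $\mu(\rho^{-1}(Y))\geq\udens(\Sigma)>0$. So $Y$ contains a component $\bG^{0}y$. The group $r_{1}(\bG)$ is connected, so it equals $r_{1}(\bG^{0})$. We can therefore choose $y$ in $K=\ker r_{1}$.

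\textbf{Part (i):} For $g\in\bG^{0}$ we have $\tr r_{1}(g)=\tr(r_{2}(g)r_{2}(y))$. Thus the character of the irreducible representation $r_{1}|_{\bG^{0}}$ is a matrix coefficient of $r_{2}|_{\bG^{0}}$. By Section \ref{subsec:coefficients}, the first representation is a constituent of the second, and their dimensions are equal. So $\operatorname{Hom}_{\bG^{0}}(r_{1},r_{2})$ is a line. The finite group $\bG/\bG^{0}$ acts on it by a character $\chi$, and $r_{2}\simeq r_{1}\otimes\chi$.

\textbf{Part (ii):} Identify $K$ with its image under $r_{2}$. Every element of $K^{0}y$ lies in $Y\cap K$, and so is unipotent. Let $\mathbf{T}$ be a maximal torus of $K^{0}$. By the conjugacy of maximal tori, we may change $y$ within $K^{0}y$ so that it normalizes $\mathbf{T}$. Then $y$ permutes the weight spaces of $\mathbf{T}$ in $k^{n}$, of which there are at most $n$.

This permutation is trivial. Indeed, if $p>n$ then the order of $y$ is a power of $p$, and if $p=0$ then the Zariski closure of $\langle y\rangle$ is connected. Hence $y$ commutes with $\mathbf{T}$. For $s\in\mathbf{T}$, the commuting elements $sy$ and $y$ are unipotent, so $s=1$. Thus $K^{0}$ is unipotent. It is normal in $\bG$ and $r_{2}$ is semisimple, so $K^{0}$ is trivial.

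Now $K$ is a finite normal subgroup, so it is centralized by $\bG^{0}$. Let $g\in\bG^{0}$. Since $r_{2}(y)$ is unipotent and commutes with $r_{2}(g)$, the matrices $r_{2}(g)$ and $r_{2}(gy)$ have the same characteristic polynomial. This is also the characteristic polynomial of $r_{1}(gy)=r_{1}(g)$. By the Brauer--Nesbitt theorem, $r_{1}$ and $r_{2}$ are isomorphic on $\bG^{0}$. Hence $\rho_{1}$ and $\rho_{2}$ are isomorphic on the open subgroup $\rho^{-1}(\bG^{0})$.
\end{proof}

\section{Examples}\label{sec:examples}
The first example, which follows Serre's construction (see \cite{Ram1}), shows that our constants are optimal. The other two show that the restrictions on the characteristic in Corollary \ref{cor:modular}(ii) and Theorem \ref{thm:connected}(ii) are necessary.

\subsection{Extraspecial example}\label{subsec:extraspecial}
Let $q\neq p$ be a prime, and let $E$ be an extraspecial group of order $q^{1+2r}$. It has a faithful irreducible representation $\sigma$ over $k$ of dimension $n=q^{r}$. Let $\chi$ be a faithful character of $\ZZ/q\ZZ$. The nilpotent group $E\times\ZZ/q\ZZ$ is a Galois group over $F$, by Shafarevich's theorem. For suitable $P$ we can thus take
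\begin{align*}
 \rho_{1}=\sigma\otimes1,\qquad\rho_{2}=\sigma\otimes\chi.
\end{align*}
A non-central element $x\in E$ is conjugate to $xc$ for every central $c$. So $\sigma(x)$ is conjugate to $\zeta\sigma(x)$ for every $q$-th root of unity $\zeta$. The characteristic polynomials therefore differ exactly at the pairs $(x,b)$ with $x$ central and $b\neq0$. Hence $S(\rho_{1},\rho_{2})$ has density $(1-1/q)/n^{2}$. The choices $q=2$ and $q=3$ give the two bounds of Theorem \ref{thm:field}.

For modular forms, let $f_{1}$ be the newform of weight one attached to the two-dimensional irreducible representation of the Galois group of $X^{4}-2$ over $\QQ$. Let $f_{2}$ be its twist by the quadratic character of conductor $3$. Their eigenvalues agree on a set $\Sigma$ of density $\frac78$, and differ by $\pm4$ on a set of density $\frac18$. For this $\Sigma$ and any odd prime $p$, the conclusion of Corollary \ref{cor:modular}(i) fails for $\mathfrak{a}=(p)$, and that of (ii) fails in a common level of $f_{1}$ and $f_{2}$.

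\subsection{Hecke algebras at the prime $2$}\label{subsec:two}
Let $M$ be a product of $r\geq1$ distinct odd primes, and let $G\simeq(\ZZ/2\ZZ)^{r}$ be the quotient of $(\ZZ/M\ZZ)^{\times}$ by its squares. The twists of $\Delta=\sum\tau(m)q^{m}$ by the characters of $G$ lie in $S_{12}(\Gamma_{0}(M^{2}))$. Their eigenvalues define a homomorphism
\begin{align*}
 \TT(M^{2},12,2)\to\ZZ_{2}[G],\qquad T_{\ell}\mapsto\tau(\ell)[\ell],\qquad\langle\ell\rangle\mapsto1.
\end{align*}
Fix $g_{0}\neq1$ in $G$, and consider the subring
\begin{align*}
 B=\ZZ_{2}+\sum_{g\neq g_{0}}2\ZZ_{2}\,g+4\ZZ_{2}[G].
\end{align*}
Ramanujan's congruences give $\tau(\ell)\equiv1+\ell\pmod4$ for odd primes $\ell$. So $B$ contains the image of $T_{\ell}$ whenever $[\ell]\neq g_{0}$, but not when $[\ell]=g_{0}$ and $\ell\equiv1\pmod4$. Thus the primes with $[\ell]\neq g_{0}$ have density $1-2^{-r}$, while their operators $T_{\ell}$ do not generate $\TT(M^{2},12,2)$, even together with all the diamond operators.

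\subsection{Monomial example}
Let $0<p\leq n$. Put $F=\FF_{p}(\theta)$ and $L=\FF_{q}(\theta)$, where $q=p^{p}$, and let $\sigma$ generate $\Gal(L/F)$. Write $G_{F}$ and $G_{L}$ for the absolute Galois groups. Choose $a\in\FF_{q}\setminus\FF_{p}$, and let
\begin{align*}
 \phi\colon G_{L}\to\FF_{q}[[\theta-a]]^{\times}
\end{align*}
be the $(\theta-a)$-adic character of the Carlitz module for $\FF_{q}[\theta]$. We take $k$ to be an algebraic closure of $\FF_{q}((\theta-a))$. The character $\phi$ is surjective on inertia at $\theta-a$, and is unramified at the other finite primes. Hence $\psi=\phi/\phi^{\sigma}$ has infinite order.

The product of the conjugates of $\psi$ is trivial, so $\psi$ is not fixed by $\sigma$. Therefore $\Ind_{G_{L}}^{G_{F}}\psi$ is irreducible. Put
\begin{align*}
 \rho_{1}=1^{\oplus n},\qquad\rho_{2}=\Ind_{G_{L}}^{G_{F}}\psi\oplus1^{\oplus(n-p)}.
\end{align*}
Let $g\in G_{F}\setminus G_{L}$. Some power of $g$ lifts $\sigma$ and commutes with $g^{p}$, so $\psi(g^{p})=1$. The characteristic polynomial of $\rho_{2}(g)$ is then
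\begin{align*}
 (X^{p}-1)(X-1)^{n-p}=(X-1)^{n}.
\end{align*}
So the Frobenius polynomials of $\rho_{1}$ and $\rho_{2}$ agree on a set of density $1-1/p$. The monodromy group of $\rho_{1}$ is trivial, hence connected. But $\rho_{2}$ has infinite image, so it is not trivial on any open subgroup. This proves the last assertion of Theorem \ref{thm:connected}.

\end{document}
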